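\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{sclaim}[theorem]{Subclaim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\covc}{\operatorname{cov}_{\mathrm c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\gen}{\mathbf G}

\begin{document}

\title[Weak Borel chromatic numbers]{Weak Borel chromatic numbers: the Hamming graphs and continuum many values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is consistent that
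$\mathfrak d<\cov(I_{\bbG_0})<\cov(I_{\bbG_1})<\cov(I_{\bbG_2})<\cov(I_{E_0})<2^{\aleph_0}$.
Here $\cov(I_G)$ is the weak Borel chromatic number of $G$, $\bbG_0$ is the Kechris--Solecki--Todor\v{c}evi\'c graph, and for $n\ge1$ the graph $\bbG_n$ joins points of Hamming distance at most $n$. The later $\bbG_n$ cannot refine this chain, since $\cov(I_{\bbG_n})\le\max\{\mathfrak d,\cov(I_{\bbG_2})\}$ in ZFC. On the other hand, there can be continuum many closed locally countable graphs with pairwise different weak Borel chromatic numbers. We also answer a question of Po\'or and Shelah on partitions into $\bbG_0$-independent Borel sets.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} found a closed acyclic graph $\bbG_0$ which maps continuously into every analytic graph that cannot be covered by countably many Borel independent sets. For such a graph $G$ one may ask how many Borel independent sets are needed. This cardinal is the \emph{weak Borel chromatic number} of $G$. It is the covering number $\cov(I_G)$ of the $\sigma$-ideal $I_G$ which these sets generate.

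Geschke \cite{Ge}, who required the sets to be disjoint, showed that the number can be $\aleph_1$ for all locally countable $F_\sigma$ graphs while the continuum is large. Gaspar and Geschke \cite{GG} used countable support iterations to separate the numbers of $\bbG_0$, of the Hamming graph $\bbG_1$ and of the Vitali graph $E_0$, two at a time. Related preservation theorems are due to Zapletal \cite{Za}. Banerjee and Gaspar \cite{BG} showed that $\cov(I_{E_0})<\mathfrak d$ is consistent.

Po\'or and Shelah \cite{PS} separated the three numbers simultaneously. Over a model of CH they forced $\mathfrak d=\aleph_1$ and gave
\[ \cov(I_{\bbG_0})\le\cov(I_{\bbG_1})\le\cov(I_{E_0})\le2^{\aleph_0} \]
arbitrary values satisfying $\lambda^{\aleph_0}=\lambda$. They asked whether $\cov(I_{\bbG_n})$ and $\cov(I_{\bbG_{n+1}})$ can be separated, and whether infinitely many of these numbers can be different. They also asked whether $\lambda=\cov(I_{\bbG_0})$ can lie strictly between $\cov(\cM)$ and $2^{\aleph_0}$ and be witnessed by a partition.

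Our main result, Theorem \ref{main}, extends their theorem in two ways. It computes all the numbers $\cov(I_{\bbG_n})$, giving those with $n\ge2$ a new, freely chosen value. It also prescribes the numbers of up to continuum many further closed graphs. Theorem \ref{zfc} shows that the common value for $n\ge2$ is unavoidable whenever $\mathfrak d\le\cov(I_{\bbG_2})$. So in the setting $\mathfrak d=\aleph_1$ of \cite{PS} the first two questions are settled: $\bbG_1$ can be separated from $\bbG_2$, and no later pair can be separated. We have not been able to decide whether a later pair can be separated when $\cov(I_{\bbG_2})<\mathfrak d$. Theorem \ref{part} answers the third question positively, in a different model.

Our forcing contains versions of the four kinds of factors used in \cite{PS}. The plan of the proof is also taken from there: every real is put into a compact independent set coded by few coordinates, by showing that each splitting either does not affect the real or separates its possible values. The effect of Silver forcing on acyclic graphs and of $E_0$-forcing on closed graphs was known outside the product setting \cite{Za,GG}. Products of lim sup forcings were used by Goldstern and Shelah \cite{GS} to separate uncountably many invariants. The idea of reaching continuum many by letting generic branches select the parameters is due to Kellner \cite{Ke}.

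\section{Preliminaries, notations}

A graph is a symmetric irreflexive relation $G$ on a compact metrizable space $Z$. We write $\bar G$ for the union of $G$ and the diagonal, and call $G$ closed (or $F_\sigma$) if $\bar G$ is. The graph is locally countable if every point has countably many neighbours. We let $\covc(G)$ be the least number of \emph{compact} $G$-independent sets covering $Z$. The ordinary chromatic number of a finite graph $F$ is $\chi(F)$.

\begin{fact}\label{basic}
Suppose that $Z\notin I_G$.
\begin{enumerate}
\item If there is a continuous homomorphism from $G$ to $G'$, then $\cov(I_G)\le\cov(I_{G'})$.
\item $\cov(I_G)\le\covc(G)\le\max\{\mathfrak d,\cov(I_G)\}$.
\end{enumerate}
\end{fact}

For (1) take preimages. For (2) note that a nonempty Borel set is a continuous image of $\omega^\omega$, hence a union of $\mathfrak d$ compact sets.

We identify the power set of a countably infinite set with $2^\omega$. In forcing, $r\le q$ means that $r$ is stronger, and $\gen$ is the generic filter. Borel sets and continuous functions of the ground model are reinterpreted in extensions. For the cardinals $\mathfrak d$, $\cov(\cM)$ and for random forcing see \cite{BJ}.

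\section{The forcing construction}

Fix $\mathfrak s_i\in2^i$ ($i<\omega$) such that every finite binary sequence is extended by some $\mathfrak s_i$.

\begin{definition}
Two different points $x,y\in2^\omega$ are adjacent
\begin{itemize}
\item in $\bbG_0$, if they differ at a single place $i$, and $x\rest i=\mathfrak s_i$;
\item in $\bbG_n$ ($n\ge1$), if they differ at no more than $n$ places;
\item in $E_0$, if they differ at finitely many places.
\end{itemize}
\end{definition}

All these graphs are locally countable. Each $\bbG_n$ is closed, $E_0$ is $F_\sigma$, and $\bbG_1$ has no odd cycles.

\begin{theorem}[\cite{KST}]\label{kst}
The graph $\bbG_0$ is acyclic, and every Borel $\bbG_0$-independent set is meager.
\end{theorem}

Order $2^{<\omega}$ first by length and then lexicographically, and denote this order by $\prec$. By Erd\H{o}s \cite{Er} there are finite graphs of arbitrarily large girth and chromatic number. So we can choose by recursion graphs $F_s$ ($s\in2^{<\omega}$), with vertex sets $n_s\in\omega$, such that for $c_s=2\prod_{t\prec s}n_t$:
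\begin{enumerate}[label=$(\mathrm x_{\arabic*})$]
\item\label{x1} $\chi(F_s)>c_s^{|s|}$;
\item\label{x2} $F_s$ has no cycle of length at most $c_s+1$.
\end{enumerate}

\begin{definition}
Let $X=\prod_kN_k$, where $N_k=\max\{n_s:|s|=k\}$. For $b\in2^\omega$, the points $x,y\in X$ are adjacent in $\bbH_b$ if they differ at a single place $k$, and $\{x(k),y(k)\}$ is an edge of $F_{b\rest k}$. The graph $\bbH$ on $2^\omega\times X$ joins $(b,x)$ to $(b,y)$ whenever $x$ and $y$ are adjacent in $\bbH_b$.
\end{definition}

The graphs $\bbH_b$ and $\bbH$ are closed, locally countable and triangle-free. Choosing an edge in every $F_{b\rest k}$ gives a continuous homomorphism from $\bbG_1$ to $\bbH_b$. The map $x\mapsto\{(k,x(k)):k<\omega\}$ is one from $\bbH_b$ to $\bbG_2$. Hence
\begin{multline}\label{chain}
\aleph_1\le\cov(\cM)\le\cov(I_{\bbG_0})\le\cov(I_{\bbG_1})\le\cov(I_{\bbH_b})\\
\le\cov(I_{\bbG_2})\le\cov(I_{\bbG_3})\le\dots\le\cov(I_{E_0}).
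\end{multline}

\begin{theorem}\label{main}
Assume $\mathbf{CH}$. Let $\lambda_0\le\lambda_1\le\lambda_2\le\lambda_\infty\le\kappa$ be infinite cardinals, let $\theta\le\lambda_2$, and let $\mu_\xi$ ($\xi<\theta$) be cardinals with $\lambda_1\le\mu_\xi\le\lambda_2$. Suppose that each of the $\lambda_\iota$, the $\mu_\xi$ and $\kappa$ equals its own $\aleph_0$-th power. Then there is a cofinality preserving forcing extension, containing reals $b_\xi$ ($\xi<\theta$), in which
\[
\begin{array}{rll}
\cov(\cM)=\mathfrak d&=\aleph_1,\\
\cov(I_{\bbG_0})&=\lambda_0,\\
\cov(I_{\bbG_1})&=\lambda_1,\\
\cov(I_{\bbH_{b_\xi}})&=\mu_\xi&\text{for every }\xi<\theta,\\
\cov(I_{\bbG_n})&=\lambda_2&\text{for every }n\ge2,\\
\cov(I_{E_0})&=\lambda_\infty,\\
2^{\aleph_0}&=\kappa.
\end{array}
\]
\end{theorem}

\begin{corollary}
It is consistent that every cardinal $\mu\le2^{\aleph_0}$ of uncountable cofinality is the weak Borel chromatic number of a closed locally countable graph, and that there are $2^{\aleph_0}$ such cardinals.
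\end{corollary}

\begin{proof}
Assume GCH and take $\kappa=\aleph_\kappa$ of uncountable cofinality. Put $\lambda_0=\lambda_1=\aleph_1$ and $\lambda_2=\lambda_\infty=\theta=\kappa$, and let the $\mu_\xi$ list the cardinals in question.
\end{proof}

There are only continuum many closed graphs up to isomorphism, so no larger number of values is possible.

\begin{proof}[Proof of Theorem \ref{main}]
The set $J$ of \emph{coordinates} is the disjoint union of
\begin{itemize}
\item the set $\kappa$, whose elements are called \emph{roots};
\item sets $D_\xi$ ($\xi<\kappa$), where $|D_\xi|=\mu_\xi$ for $\xi<\theta$ and $D_\xi=\emptyset$ otherwise;
\item sets $A_\iota$ of size $\lambda_\iota$ ($\iota\in\{0,1,2,\infty\}$), whose union we call $A$.
\end{itemize}
The \emph{fan} of $\xi$ is $\{\xi\}\cup D_\xi$. The \emph{factors} are the fans and the singletons $\{\alpha\}$, $\alpha\in A$.

Divide $\omega$ into consecutive finite intervals $L_k$ such that each $t\in2^{\min L_k}$ is extended by some $\mathfrak s_i$ with $i\in L_k$. Put $\Sigma^0_k=2^{L_k}$, $\Sigma^1_k=2$ and $\Sigma^2_k=k+1$. Let $n\ge1$. A set $C\subseteq\Sigma^\iota_k$ is \emph{$n$-large} if $\iota<2$ and $C=\Sigma^\iota_k$, or if $\iota=2$ and $|C|>n$. A set $C\subseteq n_s$ is \emph{$n$-large at $s$} if $\chi(F_s\rest C)>c_s^n$.

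\begin{definition}
A condition $q\in\bbQ$ is a function on a countable set $\supp(q)\subseteq J$, which contains $\xi$ whenever it meets $D_\xi$. Its values are as follows.
\begin{enumerate}[label=(D\arabic*)]
\item For $\alpha\in A_\iota$ with $\iota\le2$, $q(\alpha)=\prod_kq(\alpha)_k$, where $\emptyset\ne q(\alpha)_k\subseteq\Sigma^\iota_k$. For every $n$, infinitely many $q(\alpha)_k$ are $n$-large.
\item\label{Dinf} For $\alpha\in A_\infty$, $q(\alpha)=\prod_iC_i\subseteq2^\omega$, where $C_i\subseteq2^{P_i}$ for some partition of $\omega$ into finite intervals $P_i$. Each $C_i$ has one or two elements, and infinitely many have two.
\item For a root $\xi$, $q(\xi)\subseteq2^{<\omega}$ is a perfect tree.
\item For $\alpha\in D_\xi$, $q(\alpha)=\langle q(\alpha)_s:s\in q(\xi)\rangle$, where $\emptyset\ne q(\alpha)_s\subseteq n_s$. For every $n$, each node of $q(\xi)$ has an extension $s\in q(\xi)$ such that $q(\alpha)_s$ is $n$-large at $s$.
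\end{enumerate}
Let $[q]$ be the set of all $v=\langle v(j):j\in\supp(q)\rangle$ such that $v(\alpha)\in q(\alpha)$ for $\alpha\in A$, each $v(\xi)$ is a branch of $q(\xi)$, and
\[ v(\alpha)(k)\in q(\alpha)_{v(\xi)\rest k}\qquad(\alpha\in D_\xi,\ k<\omega). \]
Put $r\le q$ if $\supp(r)\supseteq\supp(q)$ and $v\rest\supp(q)\in[q]$ for all $v\in[r]$.
\end{definition}

The set $[q]$ is compact and metrizable, and it is the product of its projections to the factors. Any coordinate can be added to the support of a condition; for $D_\xi$ this uses \ref{x1}. The generic filter determines a point $v_\gen=\langle v_\gen(j):j\in J\rangle$, whose restriction to $\supp(q)$ lies in $[q]$ for all $q\in\gen$. We put $b_\xi=v_\gen(\xi)$.

We shall prove the following.
\begin{enumerate}[label=$(\circledast)_{\arabic*}$]
\item\label{e1} $\bbQ$ has the $\aleph_2$-cc, preserves $\aleph_1$ and is $\omega^\omega$-bounding. If $q\Vdash\dot z\in Z$, where $Z$ is $2^\omega$ or $X$, then there are $r\le q$ and a continuous $f:[r]\to Z$ with $r\Vdash\dot z=f(v_\gen\rest\supp(r))$.
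\item\label{e2} For each graph $G$ in the theorem, $\cov(I_G)$ is forced to be at least the stated value.
\item\label{e3} For each graph $G$ in the theorem, $\covc(G)$ is forced to be at most the stated value.
\end{enumerate}
This suffices. By \ref{e1} cofinalities are preserved and $\cov(\cM)\le\mathfrak d=\aleph_1$. There are $\kappa^{\aleph_0}=\kappa$ pairs $(r,f)$, and the reals $b_\xi$ ($\xi<\kappa$) are distinct, so $2^{\aleph_0}=\kappa$.

\medskip
We first set up fusion. We call $k$ the \emph{level} of the entry $v(j)(k)$.

\begin{definition}
Let $q\in\bbQ$ and $m<\omega$.
\begin{enumerate}
\item For $v\in[q]$ put $v|m=\langle v(j)\rest m:j\in\supp(q)\rangle$. These are the \emph{histories} of $q$ at $m$. For a history $h$, the \emph{cone} $q^h$ is the condition with $[q^h]=\{v\in[q]:v|m=h\}$.
\item $m$ is a \emph{cut} of $q$ if $q$ has finitely many histories at $m$, and for every $\alpha\in A_\infty\cap\supp(q)$ the intervals in \ref{Dinf} can be chosen so that one of them starts at $m$.
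\item $r\le_mq$ means that $r\le q$, that $m$ is a cut of both, and that restriction to $\supp(q)$ is a bijection between their histories at $m$. We then identify these histories.
\end{enumerate}
\end{definition}

Note that $0$ is a cut of every condition, and that the cones of $q$ at any $m$ are predense below $q$.

Let $m$ be a cut of $q$. The \emph{slots} of $(q,m)$ are the coordinates $\alpha\in A\cap\supp(q)$, and the pairs $(\xi,\ell)$ where $\xi\in\supp(q)$ is a root and $\ell\in q(\xi)\cap2^m$. Let $Y_\alpha=\{t\rest[m,\omega):t\in q(\alpha)\}$. Let $Y_{(\xi,\ell)}$ consist of the restrictions, to the fan of $\xi$ and to the levels $\ge m$, of those $v\in[q]$ for which $v(\xi)\supseteq\ell$. The product $Y$ of these spaces over all slots is compact and metrizable. Its elements are called \emph{tails}.

A history $h$ \emph{uses} all slots $\alpha$, and the slots $(\xi,h(\xi))$. For $y\in Y$ let $h*y$ be the point obtained by continuing $h$ with $y$ in the slots which $h$ uses. Then
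\begin{equation}\label{tails}
[q^h]=\{h*y:y\in Y\}.
\end{equation}
In particular, two histories which agree on the roots have the same continuations.

\begin{claim}\label{amal}
Let $m$ be a cut of $q$, let $h$ be a history at $m$, and let $r\le q^h$. Then there is $q'\le_mq$ with $\supp(q')=\supp(r)$ and $(q')^h\le r$.
\end{claim}

\begin{proof}
Passing to a cone, assume that $r$ has a single history at $m$. On $\supp(q)$, let $q'$ agree with $q$ below level $m$ and in the slots which $h$ does not use, and with $r$ in the slots which $h$ uses. If $j\in\supp(r)\setminus\supp(q)$ and the factor of $j$ misses $\supp(q)$, put $q'(j)=r(j)$.

The remaining case is a new $\alpha\in D_\xi$ with $\xi\in\supp(q)$. Put $q'(\alpha)_s=r(\alpha)_s$ for $s\in r(\xi)$. At the other nodes $s$ of $q'(\xi)$, let $q'(\alpha)_s$ be $\{0\}$ if $|s|<m$, and $n_s$ otherwise.
\end{proof}

\begin{definition}
Let $m$ be a cut of $q$, and let $W\subseteq Y$ be finite.
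\begin{enumerate}
\item Let $\alpha$ be a coordinate of the slot $\sigma$ which is not a root. We call $W$ an \emph{$n$-block at $\alpha$ in $\sigma$} if its members differ only in the coordinate $\alpha$ of $\sigma$, and the following holds.
\begin{itemize}
\item If $\alpha\in A_\infty$, then $W$ has two members, and they differ at finitely many levels.
\item Otherwise the members differ at a single level $k$, and their values there form an $n$-large set. For $\alpha\in D_\xi$ this means $n$-large at the node of length $k$ on their common branch in $\sigma$.
\end{itemize}
\item We call $W$ a \emph{split in $(\xi,\ell)$} if it has two members, these differ only in the slot $(\xi,\ell)$, their $\xi$-coordinates first differ at some level $k$, and their coordinates in $D_\xi$ agree at all levels $\le k$.
\end{enumerate}
\end{definition}

Suppose that $W$ is a singleton, a block or a split. Then for all sufficiently large $m'>m$ there is a condition $q[W,m']$ whose set of points is
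\[ \{v\in[q]:v|m'=(h*y)|m'\text{ for some history $h$ at $m$ and some }y\in W\}. \]
It arises by making every choice on the levels in $[m,m')$, except for the choice offered by $W$. It has $m'$ as a cut, and $q[W,m']\le_mq$.

A \emph{fusion} below $q$ is a sequence of pairs $(q_i,m_i)$, starting with $(q,0)$. Stage $i$ leads from $(q_i,m_i)$ to $(q_{i+1},m_{i+1})$ by finitely many idle steps followed by one move. Here, if $(p,m)$ is the current pair:
\begin{itemize}
\item an \emph{idle step} passes to $(p',m)$ for some $p'\le_mp$, or to $(p[\{y\},m'],m')$ for some tail $y$; the latter is called \emph{trimming};
\item a \emph{move} passes to $(p[W,m'],m')$ for a block or a split $W$.
\end{itemize}
In an idle step every history has exactly one continuation, with which we identify it.

A \emph{task} is a triple $(j,n,s)$ with $j\in J$, $n\ge1$ and $s\in2^{<\omega}$. A move \emph{serves} it if $|s|\le m$ and $W$ is an $n$-block at $j$, or a split in a slot $(j,\ell)$ if $j$ is a root. If $j$ belongs to the fan of $\xi$ and $s\in p(\xi)$, we also require the slot to be $(\xi,\ell)$ with $\ell\supseteq s$. Any task with $j\in\supp(p)$ and $|s|\le m$ can be served. By bookkeeping we assign a task to each stage, so that every task with $j\in\bigcup_i\supp(q_i)$ is eventually served.

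Such a fusion has a \emph{limit} $r$, with $r\le_{m_i}q_i$ for all $i$. Indeed, below level $m_i$ the later conditions leave the coordinates of $q_i$ unchanged and offer no choice in the new ones, and we let $r$ consist of these stabilized parts. The served tasks provide the large sets and the splitting nodes required in (D1)--(D4). The cuts provide the intervals required in \ref{Dinf}.

\begin{claim}
Clause \ref{e1} holds.
\end{claim}

\begin{proof}
By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two which agree on the intersection of their supports. Their union is a common extension.

Let $q$ force that $\dot g$ is a function from $\omega$ to the ordinals. Run a fusion below $q$. At stage $i$ apply Claim \ref{amal} once for each history at $m_i$, so that every cone decides $\dot g(i)$. The limit $r$ forces $\dot g(i)$ into a finite set of the ground model. So $\aleph_1$ is preserved and $\bbQ$ is $\omega^\omega$-bounding.

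If $\dot g=\dot z$, let $f(v)(i)$ be the value decided by $r^{v|m_i}$. The finitely many histories at $m_i$ are distinguished by finitely many coordinates, so $f$ is continuous.
\end{proof}

\begin{claim}
Clause \ref{e2} holds.
\end{claim}

\begin{proof}
By \eqref{chain} it is enough to treat $G=\bbG_0,\bbG_1,\bbG_2,E_0,\bbH_{b_\xi}$. Let $A_G$ be $A_0,A_1,A_2,A_\infty,D_\xi$, respectively. Each $\alpha\in A_G$ gives a vertex $x_\alpha$ of $G$. For $A_0$ it is the concatenation of the words $v_\gen(\alpha)(k)$. For $A_2$ it is $\{(k,v_\gen(\alpha)(k)):k<\omega\}$. In the other cases it is $v_\gen(\alpha)$ itself.

Countably many Borel independent sets never suffice, by \eqref{chain}. So suppose that $\aleph_1\le\nu<|A_G|$, and that $q$ forces the Borel $G$-independent sets $\dot B_i$ ($i<\nu$) to cover the space. By the $\aleph_2$-cc, we can take names for their codes which mention at most $\nu$ conditions altogether. Choose $\alpha\in A_G$ outside the supports of these conditions. Choose $r\le q$ and $i<\nu$ with $\alpha\in\supp(r)$ and $r\Vdash x_\alpha\in\dot B_i$.

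There are $m$ and histories $h,h'$ of $r$ at $m$ which differ only at $\alpha$, have the same continuations, and with any common continuation give adjacent vertices:
\begin{itemize}
\item For $A_1$ and $A_2$, use two elements of some $r(\alpha)_k$.
\item For $A_\infty$, use the two elements of some $C_i$, and let $m$ be the start of the next interval.
\item For $D_\xi$, use an edge of $F_s$ inside some $1$-large $r(\alpha)_s$.
\item For $A_0$, take $k$ with $r(\alpha)_k=2^{L_k}$ and fix the earlier values. Their concatenation is extended by some $\mathfrak s_l$ with $l\in L_k$. Use two words in $2^{L_k}$ which agree with $\mathfrak s_l$ below $l$ and differ only at $l$.
\end{itemize}

Replacing $h(\alpha)$ by $h'(\alpha)$ is an isomorphism from the conditions below $r^h$ onto the conditions below $r^{h'}$. It carries a generic filter $\gen\ni r^h$ to a generic filter $\gen'\ni r^{h'}$ with $V[\gen]=V[\gen']$. The two filters contain the same conditions with support omitting $\alpha$. So they interpret $G$ and $\dot B_i$ in the same way. Then $B_i$ contains both interpretations of $x_\alpha$, and these are adjacent, a contradiction.
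\end{proof}

The next claim is the main step towards \ref{e3}.

\begin{claim}\label{key}
Let $G$ be a locally countable $F_\sigma$ graph on $Z$, let $f:[q]\to Z$ be continuous, and let $B\subseteq J$ be a union of factors. Suppose that every $\alpha\in\supp(q)\setminus B$ which is not a root is \emph{harmless}. By this we mean that $G$ is closed and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\alpha\in A_\infty$;
\item $\alpha\in A_2$ and $G$ is triangle-free;
\item $\alpha\in A_1$ and $G$ is acyclic;
\item $\alpha\in D_\eta$ and $G$ has no odd cycles;
\item $\alpha\in D_\eta$, $G=\bbH$, and there is a root $\xi\ne\eta$ such that the first component of $f(v)$ is always $v(\xi)$.
\end{enumerate}
Then there is $r\le q$ with the same support such that $f(v)$ and $f(v')$ are not adjacent whenever $v,v'\in[r]$ agree on $B$.
\end{claim}

\begin{proof}
All conditions in this proof extend $q$ and have the support of $q$. We first find good blocks.

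\begin{sclaim}\label{block}
Let $m$ be a cut of $p$, let $\alpha$ be a harmless coordinate of the slot $\sigma$, and let $n\ge1$. Then there is an $n$-block $W$ at $\alpha$ in $\sigma$ with the following property. For all large $m'$, all histories $h$ at $m$ and all $y',y''\in W$, one of these holds:
\begin{enumerate}
\item[\textup{(eq)}] $f(h*z')=f(h*z'')$ whenever the tails $z',z''$ agree below $m'$ with $y',y''$ respectively, and agree with each other from $m'$ on;
\item[\textup{(sep)}] $(f(h*z'),f(h*z''))\notin\bar G$ whenever the tails $z',z''$ agree below $m'$ with $y',y''$ respectively.
\end{enumerate}
\end{sclaim}

\begin{proof}
Let $M$ be the number of histories at $m$. For a word $a$ on an interval $[m,k)$, let $y^a$ result from $y$ by overwriting the coordinate $\alpha$ of $\sigma$ with $a$. The set $O_a=\{y\in Y:y^a\in Y\}$ is clopen. The tails $y^a\in Y$ are called the \emph{variants} of $y$.

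By the Baire category theorem, fix a tail $y$ which lies on the boundary of none of the countably many closed sets
\[ E(h,a,a')=\{z\in O_a\cap O_{a'}:f(h*z^a)=f(h*z^{a'})\}. \]
In cases (d) and (e), let $b'$ be the branch of $p(\eta)$ given by $y$ in the slot $\sigma$. We require also that for every $N$ there are infinitely many $s\subseteq b'$ with $p(\alpha)_s$ being $N$-large at $s$. In case (e) we require that $b'\ne(h*y)(\xi)$ for every $h$. These requirements hold for comeager many $y$.

Let $y'=y^a$ and $y''=y^{a'}$ be variants, with $a,a'$ on the same interval. Then
\begin{equation}\label{dagger}
\text{if $f(h*y')=f(h*y'')$, then (eq) holds for all large $m'$.}
\end{equation}
Indeed, $y$ is then an interior point of $E(h,a,a')$. If $m'$ is large and $z',z''$ are as in (eq), then $z'=z^a$ and $z''=z^{a'}$ for a tail $z$ which agrees with $y$ below $m'$, so $z\in E(h,a,a')$.

If instead $(f(h*y'),f(h*y''))\notin\bar G$, then (sep) holds for all large $m'$, because $\bar G$ is closed. So it suffices to find an $n$-block $W$ of variants of $y$ such that $\{f(h*y'):y'\in W\}$ is independent for every $h$.

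\smallskip
\emph{Case} (a). For $t\in Y_\alpha$ let $g_h(t)=f(h*y_t)$, where $y_t$ is $y$ with $t$ in the slot $\alpha$. Choose a nonempty open $U\subseteq Y_\alpha$ such that each $g_h$ is either constant on $U$, or constant on no nonempty open subset of $U$. The space $Y_\alpha$ is perfect, and the $t$ which give variants are dense in it. Pick such a $t\in U$.

For each $h$ of the second kind, the set $\{t'\in U:(g_h(t),g_h(t'))\in\bar G\}$ is closed in $U$. By local countability it is a countable union of nowhere dense level sets of $g_h$, so it is nowhere dense. Choose $t'\in U\setminus\{t\}$ outside all these sets, such that $y_{t'}$ is a variant. Then $W=\{y_t,y_{t'}\}$ works.

\smallskip
\emph{Case} (b). Choose $k\ge m$ with $p(\alpha)_k$ very large, and for $c\in p(\alpha)_k$ let $y_c$ be $y$ with the value $c$ at level $k$. For each $h$, the map $c\mapsto f(h*y_c)$ pulls $G$ back to a triangle-free graph on $p(\alpha)_k$. By $M$ applications of Ramsey's theorem, some set of $n+1$ elements is independent in all these graphs.

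\smallskip
\emph{Case} (c). Choose levels $m\le k_0<\dots<k_{2M-1}$ with $p(\alpha)_{k_i}=2$. Take each $k_{i+1}$ so large that the following holds for all $h$ and all variants $y',y''$ which differ from $y$ only at $k_0,\dots,k_i$. If $f(h*y')=f(h*y'')$, then (eq) holds with $m'=k_{i+1}$. Otherwise $f(h*z')\ne f(h*z'')$ for all tails $z',z''$ which agree below $k_{i+1}$ with $y',y''$ respectively. This is possible by \eqref{dagger} and continuity.

For $\varepsilon\in2^{2M}$ let $y_\varepsilon$ be $y$ with the value $\varepsilon(i)$ at level $k_i$, and put $\varphi_h(\varepsilon)=f(h*y_\varepsilon)$. Suppose that $\varepsilon'$ and $\varepsilon''$ come from $\varepsilon$ by flipping the digits $i$ and $j$ respectively, where $i<j$. Then
\begin{equation}\label{back}
\varphi_h(\varepsilon)\ne\varphi_h(\varepsilon')\quad\text{implies}\quad\varphi_h(\varepsilon'')\ne\varphi_h(\varepsilon').
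\end{equation}
To see this, reset the levels above $k_i$ in $y_\varepsilon$ and $y_{\varepsilon'}$ to those of $y$. The resulting pair cannot fall under the first alternative, and the second alternative gives the conclusion.

Call an edge of the cube $2^{2M}$ \emph{$h$-bad} if $\varphi_h$ maps it to an edge of $G$. Consecutive edges of a cycle in the cube have different directions. So by \eqref{back}, a cycle of $h$-bad edges would be mapped to a closed walk without backtracking. No such walk exists in an acyclic graph. Hence the $h$-bad edges form a forest, and there are fewer than $2^{2M}$ of them. The cube has $M\cdot2^{2M}$ edges, so some edge is $h$-bad for no $h$. Its two ends give $W$.

\smallskip
\emph{Cases} (d) \emph{and} (e). Choose $s\subseteq b'$ with $|s|\ge m$ such that $C=p(\alpha)_s$ is $(n+M)$-large at $s$. In case (e), take $s$ so long that it lies on none of the branches $(h*y)(\xi)$. For $c\in C$ let $y_c$ be $y$ with the value $c$ at level $|s|$. We show that $G$ has a proper colouring with $c_s$ colours on each of the sets $Z_h=\{f(h*y_c):c\in C\}$.

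In case (d) two colours suffice. In case (e) we may regard $Z_h$ as a set of at most $n_s$ vertices of $\bbH_b$, where $b=(h*y)(\xi)$. An edge in $Z_h$ whose ends differ at $k$ is \emph{low} if $b\rest k\prec s$, and \emph{high} if $b\rest k\succ s$. Since $s\not\subseteq b$, every edge is low or high. The low edges are properly coloured by
\[ x\mapsto\langle\min\{x(k),n_{b\rest k}-1\}:b\rest k\prec s\rangle, \]
which takes at most $\prod_{t\prec s}n_t$ values. In a cycle of high edges, the steps at a given place $k$ form a closed walk in $F_{b\rest k}$ of length at most $n_s\le c_{b\rest k}$. By \ref{x2} this walk has even length. So the high edges form a bipartite graph, and $2\prod_{t\prec s}n_t=c_s$ colours suffice.

Combining the $M$ colourings divides $C$ into at most $c_s^M$ parts, each of which has an independent image for every $h$. Since $\chi(F_s\rest C)>c_s^{n+M}$, one of the parts is $n$-large at $s$. It gives $W$.
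\end{proof}

We now deal with the roots. Say that $f$ \emph{ignores $\xi$ on $p$} if $f(v)=f(v')$ whenever $v,v'\in[p]$ differ only on the fan of $\xi$. Say that $f$ \emph{depends on $\xi$ below $p$} if it ignores $\xi$ on no extension of $p$. Both properties pass to extensions, and every condition has an extension with one of them.

\begin{sclaim}\label{root}
Let $m$ be a cut of $p$, and let $h,h'$ be histories at $m$ with $h(\xi)\ne h'(\xi)$. If $f$ depends on $\xi$ below $p^h$, then $(f(h*y),f(h'*y))\notin\bar G$ for some tail $y$.
\end{sclaim}

\begin{proof}
Suppose not. Write $Y=U\times U'$, where $U=Y_{(\xi,h(\xi))}$. The point $h'*(t,w)$ does not depend on $t\in U$. So by local countability, for each $w\in U'$ the function $t\mapsto f(h*(t,w))$ has countable range. Hence it is constant on some nonempty basic open $U_0\subseteq U$.

For a given $U_0$, the set of such $w$ is closed. By the Baire category theorem one of these sets contains a nonempty open set $U_0'$. Pick $y\in U_0\times U_0'$. For large $m'$, the function $f$ ignores $\xi$ on the cone of $h$ in $p[\{y\},m']$. This is a contradiction.
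\end{proof}

Write $\bar G$ as an increasing union of closed sets $R_i$. We run a fusion below $q$, in which stage $i$ has two parts.

First, go through the finitely many triples $(h,h',\xi)$ such that $h,h'$ are histories of $q_i$ at $m_i$, $h(\xi)\ne h'(\xi)$, and $f$ depends on $\xi$ below $q_i^h$. For each of them, trim along a tail given by Subclaim \ref{root}, far enough that for the new condition $p$
\begin{equation}\label{apart}
(f(v),f(v'))\notin R_i\quad\text{for all $v\in[p^h]$ and $v'\in[p^{h'}]$.}
\end{equation}

Second, serve the current task $(j,n,s)$.
\begin{itemize}
\item If $j\in B$, use any move which serves it.
\item If $j\notin B$ is a root, use Claim \ref{amal} to arrange, for each history, that $f$ either ignores $j$ on its cone or depends on $j$ below its cone. Then use any split which serves the task.
\item Otherwise $j$ is harmless. Use a block $W$ and a level $m'$ as in Subclaim \ref{block}.
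\end{itemize}

Let $r$ be the limit. Suppose that $v,v'\in[r]$ agree on $B$, and that $f(v)$ and $f(v')$ are adjacent. We construct points $v_i\in[r]$ which agree with $v$ on $B$ and satisfy
\[ v_i|m_i=v|m_i,\qquad f(v_i)=f(v'). \]
These converge to $v$, so $f(v)=f(v')$, which contradicts adjacency.

Put $v_0=v'$. If $v_i|m_{i+1}=v|m_{i+1}$, put $v_{i+1}=v_i$. Otherwise consider the move of stage $i$, say from $(p,m)$ to $(p[W,m_{i+1}],m_{i+1})$. The points $v$ and $v_i$ have the same history $h$ at $m$, and they follow different members of $W$. So the move took place outside $B$, and below $m_{i+1}$ the two points differ only in the factor of the move.

Suppose that $W$ is a block. As $f(v)$ and $f(v_i)$ are adjacent, (sep) fails for these two members of $W$, so (eq) holds. Let $v_{i+1}$ agree with $v$ below $m_{i+1}$, and with $v_i$ from there on. Then $v_{i+1}\in[r]$ by \eqref{tails} for the cut $m_{i+1}$ of $r$, and $f(v_{i+1})=f(v_i)$ by (eq).

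Suppose that $W$ is a split at the root $\xi$, so that $v(\xi)\rest m_{i+1}\ne v_i(\xi)\rest m_{i+1}$. If $f$ depended on $\xi$ below $p^h$, then \eqref{apart} would give $(f(v),f(v_i))\notin R_l$ for all $l>i$, contrary to adjacency. So $f$ ignores $\xi$ on $p^h$. Let $v_{i+1}$ agree with $v$ on the fan of $\xi$, and with $v_i$ elsewhere. Then $v_{i+1}\in[r]$, because $[r]$ is a product over the factors, and $f(v_{i+1})=f(v_i)$. This completes the construction, and proves Claim \ref{key}.
\end{proof}

\begin{claim}
Clause \ref{e3} holds.
\end{claim}

\begin{proof}
We apply Claim \ref{key} with the following sets $B$, where $\Phi$ is the union of the fans of the roots $\xi<\theta$.
\[
\begin{array}{l|l|l|l}
G&B&|B|&\text{cases used}\\ \hline
\bbG_0&A_0&\lambda_0&\text{(a), (b), (c), (d)}\\
\bbG_1&A_0\cup A_1&\lambda_1&\text{(a), (b), (d)}\\
\bbH&A_0\cup A_1\cup\{\xi\}\cup D_\xi&\mu_\xi&\text{(a), (b), (e)}\\
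\bbG_n\ (n\ge2)&A_0\cup A_1\cup A_2\cup\Phi&\lambda_2&\text{(a)}\\
E_0&A\cup\Phi&\lambda_\infty&\text{none}
\end{array}
\]
Let $\dot z$ name a vertex. By \ref{e1}, densely many $q$ read $\dot z$ by a continuous function $f$. In the third row $\dot z$ names a point of $X$, and we take $\xi\in\supp(q)$ and replace $f$ by $v\mapsto(v(\xi),f(v))$. Let $r\le q$ be given by Claim \ref{key}. Put $S=B\cap\supp(r)$ and
\[ K=\{(v\rest S,f(v)):v\in[r]\}. \]

The set $K$ is compact and all its vertical sections are independent. This is a $\mathbf\Pi^1_1$ statement, so it remains true in $V[\gen]$. If $r\in\gen$, then the section of $K$ at $v_\gen\rest S$ contains $z$. In the third row this section contains $(b_\xi,z)$, and it has the form $\{b_\xi\}\times K'$ with $K'$ compact and $\bbH_{b_\xi}$-independent.

By density, the sections obtained in this way cover all the vertices. Each of them is determined by $\gen$ and the pair $(S,K)$, and the ground model has at most $|B|^{\aleph_0}=|B|$ such pairs.
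\end{proof}

This completes the proof of Theorem \ref{main}.
\end{proof}

\section{The graphs $\bbG_n$ in ZFC}

The following theorem shows that the single value $\lambda_2$ in Theorem \ref{main} cannot be replaced by several.

\begin{theorem}\label{zfc}
For every $n\ge2$ we have $\covc(\bbG_n)=\covc(\bbG_2)$. Consequently
\[ \cov(I_{\bbG_2})\le\cov(I_{\bbG_n})\le\max\{\mathfrak d,\cov(I_{\bbG_2})\}. \]
\end{theorem}

\begin{proof}
We regard points of $2^\omega$ as subsets of $\omega$. Let $K$ be compact and $\bbG_n$-independent, and put
\[ \mathcal D=\{x\mathbin\triangle y:x,y\in K,\ |x\mathbin\triangle y|=n+1\}. \]

Each $i<\omega$ belongs to only finitely many members of $\mathcal D$. Suppose otherwise. By compactness there are distinct sets $d_l=x_l\mathbin\triangle y_l\in\mathcal D$ containing $i$, with $x_l\to x$ and $y_l\to y$ in $K$. The set $d=x\mathbin\triangle y$ contains $i$, and each finite subset of $d$ is contained in almost all $d_l$. As the $d_l$ are distinct and have $n+1$ elements, $1\le|d|\le n$. This contradicts the independence of $K$.

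So there are $0=k_0<k_1<\cdots$ such that every member of $\mathcal D$ lies in some interval $[k_j,k_{j+2})$. For $e<2$ define the continuous map
\[ g_e(x)=\{(j,\,x\cap[k_j,k_{j+2})):j\equiv e\pmod 2\} \]
into the power set of a countable set. If $x,y\in K$ are adjacent in $\bbG_{n+1}$, then $x\mathbin\triangle y\in\mathcal D$. If this set lies in $[k_j,k_{j+2})$ and $j\equiv e\pmod 2$, then $g_e(x)$ and $g_e(y)$ differ at exactly two places. Therefore
\[ K\cap g_0^{-1}(K_0)\cap g_1^{-1}(K_1) \]
is compact and $\bbG_{n+1}$-independent whenever $K_0,K_1$ are compact and $\bbG_2$-independent.

It follows that $K$ is covered by $\covc(\bbG_2)$ many compact $\bbG_{n+1}$-independent sets. Hence $\covc(\bbG_{n+1})\le\covc(\bbG_n)\cdot\covc(\bbG_2)$, and the equality follows by induction. For the last assertion use Fact \ref{basic}.
\end{proof}

Thus, if $\mathfrak d=\aleph_1$, then
\[ \aleph_1\le\cov(I_{\bbG_0})\le\cov(I_{\bbG_1})\le\cov(I_{\bbG_2})=\cov(I_{\bbG_3})=\dots\le\cov(I_{E_0})\le2^{\aleph_0}. \]
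Conversely, over a model of GCH, Theorem \ref{main} realizes every assignment of cardinals of uncountable cofinality which respects these relations.

\section{Partitions}

The partition below is built by the method which Stern and Kunen used in the random model; compare \cite[Proposition 3.17]{BM}. We also use a theorem of B.~Miller \cite{Mi}: if the additivity of the null ideal is $2^{\aleph_0}$, then $2^\omega$ is the union of three universally measurable $\bbG_0$-independent sets.

\begin{theorem}\label{part}
Assume Martin's axiom and $\aleph_1<2^{\aleph_0}=\lambda<\kappa=\kappa^{\aleph_0}$. After adding $\kappa$ random reals,
\[ \cov(\cM)=\aleph_1<\cov(I_{\bbG_0})=\lambda<2^{\aleph_0}=\kappa, \]
and $2^\omega$ has a partition into $\lambda$ compact $\bbG_0$-independent sets.
\end{theorem}

\begin{proof}
The values of $\cov(\cM)$ and $2^{\aleph_0}$ are standard \cite{BJ}. In the ground model, list the Borel probability measures on $2^\omega$ as $\nu_i$ ($i<\lambda$). We build a family $\mathcal P$ of pairwise disjoint compact independent sets, adding countably many at each step.

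At step $i$, only countably many of the sets chosen so far have positive $\nu_i$-measure. The union of the others is $\nu_i$-null by Martin's axiom. So the uncovered part of $2^\omega$ is $\nu_i$-measurable, and by Miller's theorem it splits into three measurable independent sets. Exhaust these, up to a null set, by countably many disjoint compact subsets, and add the latter to $\mathcal P$. Now countably many members of $\mathcal P$ cover a set of full $\nu_i$-measure.

In the extension the members of $\mathcal P$ remain disjoint and independent. Every $z\in2^\omega$ is the value, at the random point, of a ground model Borel function of countably many coordinates. The distribution of this function is some $\nu_i$, so $z$ lies in a member of $\mathcal P$. Thus $\mathcal P$ is a partition of size at most $\lambda$.

It remains to show that fewer than $\lambda$ Borel independent sets do not cover $2^\omega$. A name $\dot B$ for such a set is given by a Borel set $C\subseteq2^S\times2^\omega$, where $S\subseteq\kappa$ is countable. For $x$ in the ground model, the Boolean value of $x\in\dot B$ is represented by the section $C^x\subseteq2^S$. Let $\nu$ be the product measure on $2^S$. If $x$ and $y$ are adjacent, then $\nu(C^x\cap C^y)=0$. So for each nonempty clopen $O\subseteq2^S$ the Borel set
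\[ \{x:\nu(C^x\cap O)>\nu(O)/2\} \]
is independent, and hence meager by Theorem \ref{kst}. By the Lebesgue density theorem these countably many sets cover $\{x:\nu(C^x)>0\}$, which is therefore meager. Given fewer than $\lambda$ names, Martin's axiom provides an $x$ outside all the corresponding meager sets. This $x$ is forced to belong to none of the named sets.
\end{proof}

The following questions remain open.

\begin{problem}
Is $\cov(I_{\bbG_n})<\cov(I_{\bbG_{n+1}})$ consistent for some $n\ge2$? By Theorem \ref{zfc}, a model of this must satisfy $\cov(I_{\bbG_{n+1}})\le\mathfrak d$.
\end{problem}

\begin{problem}
Can any of the weak Borel chromatic numbers in Theorem \ref{main} have countable cofinality?
\end{problem}

\begin{problem}[cf.\ \cite{PS}]
Can the covers in Theorem \ref{main} be replaced by partitions? Is there an analogue of Theorem \ref{part} for $\bbG_1$ or $E_0$?
\end{problem}

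\end{document}
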